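\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\csteps}{\rightarrow^{*}}
\newcommand{\msteps}{\Rightarrow^{*}}

\title{A short proof that monus reachability is Ackermann-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
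Vector addition systems with states (VASS) are finite automata with nonnegative counters. Classically, a transition is blocked if it would make a counter negative. In monus semantics it is executed anyway, and the counter is set to zero. Baumann, Madnani, Mazowiecki and Zetzsche proved that reachability in monus semantics is Ackermann-complete.

We give a simpler proof, made of two step-by-step simulations. For the lower bound we double all updates and store a value $x$ as $2x+1$. For the upper bound we let each counter gain tokens until its last visit to zero, and check all these visits with one extra counter. The proof also shows that monus reachability in dimension $d$ lies between classical reachability in dimensions $d$ and $d+1$.
\end{abstract}

\section{Introduction}

A vector addition system with states (VASS) is a finite automaton whose transitions add integer vectors to a tuple of $d$ counters. In the \emph{classical semantics}, a transition may be taken only if it leaves every counter nonnegative. In the \emph{monus semantics} of Baumann, Madnani, Mazowiecki and Zetzsche~\cite{BMMZ}, transitions never block, and negative results are truncated to zero. For example, a single state $p$ with a loop labeled $(-2,1)$ gives the runs
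\[
\begin{array}{ll}
\text{classical:} & p(3,0)\rightarrow p(1,1)\not\rightarrow\\[2pt]
\text{monus:} & p(3,0)\Rightarrow p(1,1)\Rightarrow p(0,2)\Rightarrow p(0,3)\Rightarrow\cdots
\end{array}
\]
The \emph{reachability problem} asks whether some run connects two given configurations. The main theorem of~\cite{BMMZ} is that this problem is Ackermann-complete in monus semantics, as it is in the classical one.

\paragraph{Contribution I: Arbitrary dimension.}
We give a shorter proof of this theorem. As in~\cite{BMMZ}, we reduce to and from classical reachability, and the complexity of that problem is the only result we import. Each reduction is verified directly from the definition of a step, without auxiliary lemmas.

\paragraph{Contribution II: Fixed dimension.}
Our reduction from classical to monus reachability preserves the dimension, and the converse reduction increases it by one. Known bounds for classical VASS therefore transfer to monus semantics in every fixed dimension.

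\paragraph{Key technical ideas.}
The lower bound is visible in the example above. The first counter has only even updates, so it stays odd until it is truncated, and it is even forever after. An odd final value thus certifies that no truncation took place.

For the upper bound, a truncated decrement is the same as adding the missing tokens and then decrementing classically. A classical VASS cannot tell how many tokens are missing, and might add too many. But surplus tokens do no harm if the counter later reaches zero: the true value is at most the simulated one, so at that moment both are zero. Hence one zero test per counter is enough, and a single extra counter can perform all these tests.

\paragraph{Related work.}
The only earlier proof we know of is that of~\cite[Section~3]{BMMZ}. It passes through a third semantics, with counters in $\Z$, and shows by induction that the outcome of a monus run can be expressed using the minima of the corresponding $\Z$ run. From this it derives a characterization of monus reachability by classical runs that start with extra tokens and visit zero in certain counters. The upper bound then guesses these counters and their order, and keeps a frozen copy of each. The lower bound adds two counters that total the positive and the negative updates, compares them in a final loop, and uses the formula with minima again. Our proof needs none of these steps.

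We do retain two ideas from~\cite{BMMZ}: truncation can be traded for extra tokens and a visit to zero, and a monus run lying below a classical run merges with it at such a visit. Our extra counter is an instance of the \emph{controlling counter} of Czerwi\'nski and Orlikowski~\cite[Section~4]{CO}; we prove the little we need about it. Spontaneous increments are familiar from counter automata with incrementing errors~\cite{DL}. Keeping a flag in the parity of a counter is a standard device, though we have not seen it applied to monus semantics. The paper~\cite{BMMZ} also has separate results on zero reachability and coverability, which we do not revisit.

\paragraph{Organization.}
Section~\ref{sec:defs} contains the definitions and statements. Section~\ref{sec:arbitrary} proves the theorem, and Section~\ref{sec:fixed} draws the consequences for fixed dimension.

\section{VASS with monus semantics: Definitions and main results}\label{sec:defs}

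Let $[d]=\{1,\ldots,d\}$. The $i$-th entry of $\xx\in\Z^d$ is $\xx[i]$, and for $S\subseteq[d]$ we put $\xx(S)=\sum_{i\in S}\xx[i]$. Comparisons and maxima of vectors are taken entrywise. We write $\zero$ and $\one$ for the all-zero and all-one vectors, and $\ee_i$ for the $i$-th unit vector.

\paragraph{Vector addition systems with states.}
A VASS $\cV=(d,Q,\Delta)$ consists of a dimension $d\ge1$, a finite set $Q$ of states, and a finite set $\Delta\subseteq Q\times\Z^d\times Q$ of transitions. A \emph{configuration} $p(\xx)$ consists of a state $p$ and a vector $\xx\in\N^d$. A transition $(p,\zz,q)$ gives rise to the steps
\[
\begin{array}{lll}
\text{classical:} & p(\xx)\rightarrow q(\xx+\zz) & \text{if }\xx+\zz\ge\zero,\\[2pt]
\text{monus:} & p(\xx)\Rightarrow q(\max(\xx+\zz,\zero)) & \text{always.}
\end{array}
\]
A \emph{run} is a finite sequence of consecutive steps in one of the two semantics. We write $\csteps$ and $\msteps$ for the reflexive transitive closures of $\rightarrow$ and $\Rightarrow$.

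\paragraph{Decision problems.}
\emph{Monus reachability} is the following problem.
\begin{description}
\item[Given] A VASS $\cV$ with configurations $s(\vv)$ and $t(\ww)$.
\item[Question] Is $s(\vv)\msteps t(\ww)$?
\end{description}
\emph{Classical reachability} asks instead whether $s(\vv)\csteps t(\ww)$. The numbers in the input are written either all in unary or all in binary.

The class Ackermann consists of the problems decidable in time $A(f(n))$, where $A$ is the Ackermann function and $f$ is any primitive recursive function. It is closed under primitive recursive many-one reductions, and hardness refers to such reductions~\cite{Schmitz}. We use the following result.

\begin{fact}\label{fact}
Classical reachability belongs to Ackermann~\cite{LS} and is Ackermann-hard~\cite{CO,Leroux}, in either encoding.
\end{fact}

\paragraph{Main results.}
Theorem~\ref{thm:main} is the Ackermann-completeness of monus reachability, and Corollary~\ref{cor:fixed} is its counterpart in fixed dimension. Table~\ref{tab} compares our reductions with the original ones.

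\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Reduction & In~\cite{BMMZ} & Here\\
\midrule
monus to classical & dimension up to $2d$, one instance & dimension $d+1$, one instance\\
 & per ordered subset of $[d]$ & with $2^d$ copies of each state\\[3pt]
classical to monus & dimension $d+2$, a new state and loop & dimension $d$, same control graph\\
\bottomrule
\end{tabular}
\caption{The two reductions, applied to a VASS of dimension $d$.}\label{tab}
\end{table}

\section{Arbitrary dimension}\label{sec:arbitrary}

\begin{theorem}[\cite{BMMZ}]\label{thm:main}
Monus reachability is Ackermann-complete, in either encoding.
\end{theorem}

By Fact~\ref{fact}, it suffices to reduce monus and classical reachability to each other. Fix a VASS $\cV=(d,Q,\Delta)$ with configurations $s(\vv)$ and $t(\ww)$.

\paragraph{The upper bound.}
We may assume $\vv=\zero$: otherwise add a fresh state $s'$ with the transition $(s',\vv,s)$, and start from $s'(\zero)$.

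We build a VASS $\cV'$ of dimension $d+1$. It has a state $p_S$ for each $p\in Q$ and $S\subseteq[d]$, where $S$ is the set of counters that are still allowed to gain tokens. Its configurations are written $p_S(\xx,c)$, with $\xx\in\N^d$ and $c\in\N$. There are three kinds of transitions:
\[
\begin{array}{lll}
\textit{simulate:} & \bigl(p_S,\ (\zz,\zz(S)),\ q_S\bigr) & \text{for }(p,\zz,q)\in\Delta,\\[3pt]
\textit{raise }i\textit{:} & \bigl(p_S,\ (\ee_i,1),\ p_S\bigr) & \text{for }i\in S,\\[3pt]
\textit{close }i\textit{:} & \bigl(p_S,\ (\zero,0),\ p_{S\setminus\{i\}}\bigr) & \text{for }i\in S.
\end{array}
\]

\begin{claim}\label{claim:upper}
$s(\zero)\msteps t(\ww)$ in $\cV$ if and only if $s_{[d]}(\zero,0)\csteps t_\emptyset(\ww,0)$ in $\cV'$.
\end{claim}

\begin{proof}
Call $c-\xx(S)$ the \emph{gap} of $p_S(\xx,c)$. Simulating and raising leave the gap unchanged, and closing $i$ increases it by $\xx[i]$.

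($\Longrightarrow$) We follow the monus run in $\cV'$, closing each counter at the last configuration in which it is zero. Such a configuration exists because the run starts from $\zero$. To follow a step from $p(\xx)$ with update $\zz$, raise each counter $i$ with $\xx[i]+\zz[i]<0$ up to the value $-\zz[i]$, and then simulate the transition. This produces $\max(\xx+\zz,\zero)$. The raises are allowed, since a raised counter is zero after the step and so has not been closed yet. Counters are closed only at zero, so the gap remains $0$. Thus $c=\xx(S)$ is never negative, and we obtain a classical run ending in $t_\emptyset(\ww,0)$.

($\Longleftarrow$) Along the given run of $\cV'$, the gap never decreases and is $0$ at both ends. Hence each counter is zero when it is closed. Alongside this run, execute the simulated transitions in $\cV$, in monus semantics from $s(\zero)$. Let $\xx$ denote the current values of the first $d$ counters of $\cV'$, and $\yy$ the current values in $\cV$. Then $\yy\le\xx$ throughout: raising only increases $\xx$, and in a simulating step, $\yy\le\xx$ and $\xx+\zz\ge\zero$ imply $\max(\yy+\zz,\zero)\le\xx+\zz$. So $\yy[i]=\xx[i]=0$ when $i$ is closed. Afterwards $i$ is never raised, and simulating steps preserve $\yy[i]=\xx[i]$ because $\xx[i]+\zz[i]\ge0$. At the end all counters are closed, so the monus run arrives at $t(\ww)$.
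\end{proof}

The VASS $\cV'$ can be computed in exponential time, so monus reachability belongs to Ackermann.

\paragraph{The lower bound.}
Now let $\vv$ be arbitrary again. Let $2\cV$ be obtained from $\cV$ by replacing every transition $(p,\zz,q)$ with $(p,2\zz,q)$.

\begin{claim}\label{claim:lower}
$s(\vv)\csteps t(\ww)$ in $\cV$ if and only if $s(2\vv+\one)\msteps t(2\ww+\one)$ in $2\cV$.
\end{claim}

\begin{proof}
For $x\in\N$ and $z\in\Z$,
\[
\max(2x+1+2z,\,0)=
\begin{cases}
2(x+z)+1 & \text{if }x+z\ge0,\\
0 & \text{otherwise.}
\end{cases}
\]
So under the map $\xx\mapsto2\xx+\one$, the classical steps of $\cV$ correspond exactly to the monus steps of $2\cV$ between configurations whose counters are all odd. In $2\cV$ an even counter stays even, since it either changes by an even amount or becomes $0$. Hence a monus run that ends in $t(2\ww+\one)$ uses only such steps.
\end{proof}

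This is a logarithmic-space reduction in either encoding, so monus reachability is Ackermann-hard. Theorem~\ref{thm:main} is proved.

\begin{remark}\label{rem:logspace}
The exponential size of $\cV'$ does not matter for the theorem, but it can be avoided. First split each transition of $\cV$ into $d$ consecutive ones, the $i$-th of which updates only counter $i$. This preserves monus reachability between the original states. Each transition of $\cV'$ then needs to know only whether one particular $i$ belongs to $S$. We can therefore remove $S$ from the state and store the characteristic vectors of $S$ and $[d]\setminus S$ in $2d$ further counters. A test of $i\in S$ or $i\notin S$ decrements the corresponding counter and then restores it, and closing $i$ moves a token from one to the other. Thus monus and classical reachability are equivalent even under logarithmic-space many-one reductions.
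\end{remark}

\section{Fixed dimension}\label{sec:fixed}

Let $\mathrm{Classical}_d$ and $\mathrm{Monus}_d$ be the two reachability problems restricted to dimension $d$, and let $\le_{\log}$ denote logarithmic-space many-one reducibility.

\begin{corollary}\label{cor:fixed}
For every fixed $d\ge1$, and in either encoding,
\[
\mathrm{Classical}_d\ \le_{\log}\ \mathrm{Monus}_d\ \le_{\log}\ \mathrm{Classical}_{d+1}.
\]
\end{corollary}

\begin{proof}
Apply Claims~\ref{claim:lower} and~\ref{claim:upper}. For fixed $d$ there are constantly many sets $S$, and each $\zz(S)$ is a sum of constantly many input numbers. So $\cV'$ is computable in logarithmic space.
\end{proof}

\paragraph{Lower bounds.}
In binary encoding, $\mathrm{Classical}_1$ is $\mathsf{NP}$-hard~\cite{HKOW} and $\mathrm{Classical}_2$ is $\mathsf{PSPACE}$-hard~\cite{Blondin}. The same bounds follow for $\mathrm{Monus}_1$ and $\mathrm{Monus}_2$; in~\cite{BMMZ} each has its own argument. Likewise, $\mathrm{Monus}_3$ is $\mathsf{NP}$-hard already in unary encoding, because $\mathrm{Classical}_3$ is~\cite{Chistikov}.

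\paragraph{Upper bounds.}
For $d\ge3$, $\mathrm{Classical}_d$ belongs to the fast-growing class $\mathbf{F}_d$~\cite{FYZ}. Hence $\mathrm{Monus}_d$ belongs to $\mathbf{F}_{d+1}$ for $d\ge2$. Unary $\mathrm{Classical}_2$ is in $\mathsf{NL}$~\cite{Blondin}, which recovers the $\mathsf{NL}$ bound of~\cite{BMMZ} for unary $\mathrm{Monus}_1$. Two recent preprints~\cite{Chen,WT} place binary $\mathrm{Classical}_3$ in $\mathsf{PSPACE}$, which would likewise recover the $\mathsf{PSPACE}$ bound of~\cite{BMMZ} for $\mathrm{Monus}_2$. The corollary does not settle the exact complexity of unary $\mathrm{Monus}_2$, which was left open in~\cite{BMMZ}.

\end{document}
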